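\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\Og}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Uniformly accurate time-splitting methods of arbitrary order for the
dynamics of rotating dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct time-splitting methods of every even order $p$ for the
Gross-Pitaevskii equation of a rotating dipolar Bose-Einstein condensate, with
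errors that do not depend on the angular velocity $\Og$. In rotating Lagrangian
coordinates, the equation is a control system whose controls are bounded
uniformly in $\Og$. We choose the weights of the potential steps so as to
reproduce the iterated integrals of these controls. The resulting methods are
explicit and symplectic, conserve the discrete mass, and use only free
Schr\"odinger steps and multiplications by a phase. The schemes of orders two and
four are given in closed form. For solutions with $r\ge 2p+4$ derivatives and
moments, we prove the error bound $C(\tau^p+h^{r-2}+L^{-r})$ with respect to the
whole-space solution, where $\tau$ is the time step, $h$ the mesh size and $L$
the half-width of the computational box. No relation between $\tau$ and $h$, or
between $\tau$ and $\Og$, is required. We also prove that the method of Bao,
Marahrens, Tang and Zhang has uniform order exactly one, and that methods based
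on point values of the rotating potential and kernel do not converge uniformly,
whatever their classical order.
\end{abstract}

\begin{keywords}
Rotating Bose-Einstein condensate, dipole-dipole interaction, rotating
Lagrangian coordinates, time-splitting, uniform accuracy, error estimate.
\end{keywords}

\begin{AMS}
35Q55, 65M15, 65M70, 65P10, 81Q05
\end{AMS}

\pagestyle{myheadings}\thispagestyle{plain}
\markboth{UNIFORMLY ACCURATE SPLITTING METHODS}{METHODS FOR ROTATING DIPOLAR CONDENSATES}

\section{Introduction}
\setcounter{equation}{0}

Rotation has two uses in experiments on Bose-Einstein condensates (BECs). Slow
rotation creates quantized vortices. Fast rotation of the polarizing field tunes
the dipole-dipole interaction \cite{Giovanazzi,TangLev,Baillie}, and in this case
the angular velocity is far above the trapping frequencies. In the frame that
turns with the trap and the dipole axis, both situations are modeled by the
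dimensionless Gross-Pitaevskii equation (GPE) \cite{BMTZ}
\be\label{GPE}
i\p_t\psi=\Big[-\frac12\nabla^2+V(\bx)+K*|\psi|^2-\Og L_z\Big]\psi,
\qquad \bx\in\R^d,\quad d=2,3,
\ee
with $\psi(\cdot,0)=\phi_0$ and $\|\phi_0\|=1$. Here $\|\cdot\|$ is the $L^2$
norm, $L_z=-i(x\p_y-y\p_x)$, and $\Og\in\R$ is the angular velocity. The usual
trap is
\be\label{trap}
V(\bx)=\tfrac12\big(\gamma_x^2x^2+\gamma_y^2y^2+\gamma_z^2z^2\big),
\ee
without the last term when $d=2$. The contact and dipolar interactions are
combined in the Fourier multiplier
\be\label{kernel}
\widehat K(\xi)=\begin{cases}
\beta-\eta\,(\bn\cdot\xi)^2/|\xi|^2, & d=3,\\[1mm]
\displaystyle\beta-\eta\,\frac{(\bn_\perp\cdot\xi)^2-n_3^2|\xi|^2}{2\pi^2}
\int_\R\frac{e^{-\varepsilon^2s^2/2}}{|\xi|^2+s^2}\,ds, & d=2,
\end{cases}
\ee
where $\beta,\eta\in\R$ and $\varepsilon>0$ are constants and the unit vector
$\bn=(\bn_\perp,n_3)$ is the dipole axis. The second line is the surface
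adiabatic model. In both cases $\widehat K$ is real, even and bounded.

Many numerical methods are available for (\ref{GPE}). Bao, Marahrens, Tang and
Zhang \cite{BMTZ} removed the term $\Og L_z$ by passing to rotating Lagrangian
coordinates, and obtained an explicit, mass-conserving splitting method of second
order. Higher orders in these coordinates were reached with exponential
integrators \cite{Besse} and commutator-free Magnus integrators \cite{Bader}.
Another line of work stays in the original coordinates and solves the quadratic
part \cite{Bernier}, or the Laplacian together with the rotation
\cite{Liu,Wei}, exactly. High-order splitting with Laguerre-Fourier-Hermite
discretization was analyzed in \cite{HKT}, and accurate whole-space solvers for
the dipolar term were developed in \cite{JGB,VGF}. The orders of these time
integrators refer to a fixed $\Og$. When the trap is anisotropic or the dipole
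axis is tilted, the coefficients oscillate with frequency $\Og$ in Lagrangian
coordinates, and the high-order methods have to resolve this oscillation.

Errors that are uniform in a frequency have been studied for related equations.
For a nonlinear Schr\"odinger equation with a potential that oscillates in time,
Su and Zhao \cite{SuZhao} showed that Lie splitting with an exactly integrated
potential is uniformly of first order, while Strang splitting is not uniformly of
second order. The two-scale and micro-macro methods \cite{CCLM,CLMV} attain high
uniform orders for periodic oscillations, but their explicit versions are not
symplectic and do not conserve the mass exactly. Multi-revolution methods
\cite{CMMV} take steps that are multiples of the period and resolve single
periods by smaller steps. For linear equations, the Magnus-based schemes of
\cite{IKS} keep the oscillatory integrals intact and exponentiate additional
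commutator terms. To our knowledge, no explicit splitting of high uniform order
has been given for (\ref{GPE}).

The aim of this paper is to provide such splittings, using only the two
subproblems of \cite{BMTZ}. For every even $p=2q$ we obtain a method with
\be\label{main}
\max_{n\tau\le T}\|\phi_h^n-\phi(n\tau)\|_h\le C\big(\tau^p+h^{r-2}+L^{-r}\big),
\qquad r\ge2p+4,
\ee
where $\phi$ is the whole-space solution in Lagrangian coordinates and $\phi^n_h$
is the fully discrete solution. The constant depends on $\Og$ only through a
weighted Sobolev norm of $\phi$ in space, which we bound uniformly in $\Og$ on a
time interval independent of $\Og$. One time step contains one free
Schr\"odinger step for $p=2$, $4J+3$ such steps for $p=4$, and $O(J^{q-1})$ in
general, where $J=3$ in 2D and $J=5$ in 3D. By comparison, we show that the
uniform order of \cite{BMTZ} is one, and that high-order methods based on point
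values have no uniform order.

Several of our tools are borrowed. Splittings have been viewed as control
trajectories by Beauchard, Busnot Laurent and Marbach \cite{BLM}, who treat
autonomous finite-dimensional systems, and as piecewise linear paths that match
iterated integrals by Foster, dos Reis and Strange \cite{Foster}, who treat
stochastic equations. Generating brackets by group commutators goes back to the
Chow-Rashevskii theorem and to motion planning \cite{LS}. The grading in Lemma
\ref{lem:bracket} is the one of classical mechanics \cite{MM}, and the basic
weights are of Filon type \cite{IN}. Our contributions are the schemes for the
nonlinear, nonlocal equation (\ref{GPE}), the estimate (\ref{main}), and the
lower bounds.

In Section 2 we write the GPE as a control system and study its commutators. The
methods are constructed in Section 3. Section 4 contains the error estimates and
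the comparison with earlier methods, and Section 5 concludes.

\section{GPE under a rotating Lagrangian coordinate}
\setcounter{equation}{0}

In this section we isolate the dependence on $\Og$ in a few bounded scalar
functions, and then show that many commutators of the resulting vector fields
vanish.

\subsection{Formulation as a control system}

Let $A(t)$ act on $(x,y)$ by the matrix
$\left(\begin{smallmatrix}\cos\Og t&\sin\Og t\\-\sin\Og t&\cos\Og t\end{smallmatrix}\right)$
and leave $z$ fixed. As in \cite{BMTZ}, put $\phi(\bx,t)=\psi(A(t)\bx,t)$. By the
chain rule, $\phi$ satisfies (\ref{GPE}) without the rotation term, with
$V(A(t)\bx)$ and $\widehat K(A(t)\xi)$ in place of $V$ and $\widehat K$. For
(\ref{trap})--(\ref{kernel}) these are trigonometric polynomials of degree two in
$\Og t$. Expanding them gives
\be\label{control}
\p_t\phi=F_0(\phi)+\sum_{a=1}^Ju_a(t)F_a(\phi),\qquad \phi(0)=\phi_0,
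\ee
where
\be\label{fields}
F_0(f)=\tfrac i2\nabla^2f,\qquad F_a(f)=-i\big(W_a+K_a*|f|^2\big)f,
\ee
\be\label{urot}
u(t)=(1,\ \cos2\Og t,\ \sin2\Og t,\ \cos\Og t,\ \sin\Og t)^T .
\ee
Here $W_a$ and $\widehat K_a$ are Fourier coefficients with respect to the angle,
so they do not depend on $\Og$. With $\gamma^2=(\gamma_x^2+\gamma_y^2)/2$ and
$\omega=\gamma_x^2-\gamma_y^2$,
\be\label{Wa}
W_1=\tfrac12\gamma^2(x^2+y^2)+\tfrac12\gamma_z^2z^2,\quad
W_2=\tfrac\omega4(x^2-y^2),\quad W_3=\tfrac\omega2xy,\quad W_4=W_5=0.
\ee
In 2D the last two components of (\ref{urot}) are absent. Thus $J=3$ in 2D and
$J=5$ in 3D.

Until Section \ref{sec:compare} we treat (\ref{control}) for any $J$ under the
following hypothesis, where $|\cdot|_1$ is the $\ell^1$ norm.
\begin{itemize}
\item[(H)] Each $W_a$ is real and smooth, with bounded derivatives of every order
$\ge2$. Each $\widehat K_a$ is real, even and bounded. The control $u$ is
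measurable and $|u(t)|_1\le\Lambda$.
\end{itemize}
For (\ref{urot}) we can take $\Lambda=4$ for all $\Og$. Since no regularity in
time is assumed, (H) also covers variable rotation speeds and modulated trapping
frequencies or scattering lengths. For $b\in\R^J$ we write
$W_b=\sum_ab_aW_a$ and $K_b=\sum_ab_aK_a$.

\subsection{Properties of the vector fields}

For an integer $k\ge0$, let $\Sigma^k$ be the Hilbert space with norm
\[
\|f\|_k^2=\sum_{|\alpha|+|\alpha'|\le k}\|\bx^\alpha\p^{\alpha'}f\|^2 .
\]
This norm is equivalent to $\|f\|_{H^k}+\||\bx|^kf\|$. Convolution with $K_a$ is
bounded on every $H^k$, and $H^2\subset L^\infty$. Hence the product inequality
$\|fg\|_{H^k}\le C(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty})$
gives, for $k\ge2$,
\be\label{tame}
\begin{aligned}
\|(K_a*(f_1f_2))f_3\|_k&\le C\|f_1\|_k\|f_2\|_k\|f_3\|_k,\\
\|(K_a*|f|^2)f\|_k&\le C\|f\|_2^2\|f\|_k .
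\end{aligned}
\ee
It follows that $F_0,\dots,F_J$ are continuous real-polynomial maps
$\Sigma^{k+2}\to\Sigma^k$ for $k\ge2$. In particular they map the Schwartz space
into itself. On that space we use the bracket $[G,H]=H'G-G'H$, where the prime is
the real derivative.

\begin{lemma}\label{lem:bracket}
A nested bracket with $j$ factors $F_0$ and $k$ factors from $\{F_1,\dots,F_J\}$
vanishes if $k\ge j+2$.
\end{lemma}

\begin{proof}
Let $\cK$ be the space of fields $G(f)=-i\Theta(\rho)f$ with $\rho=|f|^2$. Here
$\Theta$ is a continuous polynomial map from the real Schwartz space into the
real smooth functions all of whose derivatives are $O((1+|\bx|)^\nu)$, for some
$\nu$ depending on $\Theta$. Then $F_1,\dots,F_J\in\cK$. Let $G_1,G_2\in\cK$.
The derivative of $\rho$ along $G_1$ is zero, so
$G_2'G_1=-\Theta_1\Theta_2f$ and $[G_1,G_2]=0$.

Put ${\bf j}={\rm Im}(\bar f\nabla f)$. The derivative of $\rho$ along $F_0$ is
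$-\nabla\cdot{\bf j}$, and therefore
\[
H:=[G_1,F_0]=\nabla\Theta_1\cdot\nabla f+\tfrac12(\nabla^2\Theta_1)f
-i\,\Theta_1'[\nabla\cdot{\bf j}]\,f .
\]
The derivative of $\rho$ along $H$ is $\nabla\cdot(\rho\nabla\Theta_1)$, and the
derivative of ${\bf j}$ along $G_2$ is $-\rho\nabla\Theta_2$. This gives
\be\label{double}
[G_2,H]=-i\Big(\nabla\Theta_1\cdot\nabla\Theta_2
-\Theta_1'[\nabla\cdot(\rho\nabla\Theta_2)]
-\Theta_2'[\nabla\cdot(\rho\nabla\Theta_1)]\Big)f\ \in\cK .
\ee

Set $\cL_k=\{0\}$ for $k<0$ and $\cL_0=\cK$. For $k\ge1$, let $\cL_k$ consist of
the polynomial fields whose bracket with every element of $\cK$ lies in
$\cL_{k-1}$. By (\ref{double}), $F_0\in\cL_2$. We claim that
$[\cL_k,\cL_l]\subset\cL_{k+l-1}$. This is immediate if $k\le0$ or $l\le0$.
Otherwise it follows by induction on $k+l$ from
$[G,[H_1,H_2]]=[[G,H_1],H_2]+[H_1,[G,H_2]]$ with $G\in\cK$. The bracket in the
statement is formed by $j+k-1$ bracket operations, so it lies in
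$\cL_{2j-(j+k-1)}=\cL_{j-k+1}$. This space is $\{0\}$ when $k\ge j+2$.
\end{proof}

\section{Numerical methods}
\setcounter{equation}{0}

We first describe the form of the methods and an algebraic order condition. We
then solve this condition for $p=2$, for $p=4$ and for all even $p$, and finally
discretize in space.

\subsection{Time-splitting method}

The flows of $F_0$ and of $\sum_ab_aF_a$ are
\be\label{flows}
\cT(t)f=e^{it\nabla^2/2}f,\qquad \cN(b)f=\exp\big(-i(W_b+K_b*|f|^2)\big)f,
\ee
the second taken at time one. We call them \emph{kinetic} and \emph{potential}
steps. Note that $\cN(b)\cN(b')=\cN(b+b')$. Let $t_n=n\tau$. Given \emph{stages}
$(c_j,b_j)\in[0,1]\times\R^J$, $1\le j\le m$, we set $\phi^0=\phi_0$ and
\be\label{scheme}
\phi^{n+1}=\cT((1-c_m)\tau)\,\cN(\tau b_m)\cdots
\cN(\tau b_2)\,\cT((c_2-c_1)\tau)\,\cN(\tau b_1)\,\cT(c_1\tau)\,\phi^n .
\ee
The nodes $c_j$ need not increase. The weights $b_j$ depend on the local control
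\[
v(s)=u(t_n+\tau s),\qquad 0\le s\le1 .
\]
The time discretization of \cite{BMTZ} is the case $m=1$, $c_1=\frac12$,
$b_1=\int_0^1v\,ds$.

Fix an integer $p\ge1$. Let $\cA$ be the algebra of real polynomials in
noncommuting letters $X_0,\dots,X_J$, with all words of length greater than $p$
set to zero. Let $\cJ$ be the two-sided ideal generated by the nested commutators
with $j$ letters $X_0$ and $k\ge j+2$ other letters. It is homogeneous with
respect to length. We write $\equiv$ for equality modulo $\cJ$. Put
\[
X[b]=\sum_{a=1}^Jb_aX_a,\qquad Y(c,b)=e^{cX_0}X[b]e^{-cX_0},
\]
and define $Z(s)\in\cA$ by $Z'(s)=Z(s)Y(s,v(s))$, $Z(0)=1$. The \emph{order
condition of order $p$} is
\be\label{OC}
e^{Y(c_1,b_1)}e^{Y(c_2,b_2)}\cdots e^{Y(c_m,b_m)}\equiv Z(1).
\ee
Theorem \ref{thm:time} shows that (\ref{OC}), with bounded weights, implies
uniform order $p$.

\begin{lemma}\label{lem:depth}
A nested commutator of $k$ elements $Y(\cdot,\cdot)$ lies in $\cJ$ if $2k-1>p$.
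\end{lemma}

\begin{proof}
Since $Y(c,b)=\sum_l\frac{c^l}{l!}{\rm ad}_{X_0}^lX[b]$, the commutator is a
linear combination of nested commutators with $k$ letters from
$\{X_1,\dots,X_J\}$ and some number $j$ of letters $X_0$. Those with $j\le k-2$
lie in $\cJ$. The others have length at least $2k-1>p$.
\end{proof}

Write $Y_j=Y(c_j,b_j)$. By the Baker-Campbell-Hausdorff and Magnus formulas, the
logarithms of the two sides of (\ref{OC}) are
\be\label{logs}
\begin{aligned}
&\sum_jY_j+\frac12\sum_{i<j}[Y_i,Y_j]+\cdots,\\
&\int_0^1Y(s,v(s))\,ds+\frac12\iint_{0<s<s'<1}[Y(s,v(s)),Y(s',v(s'))]\,ds\,ds'+\cdots,
\end{aligned}
\ee
where the dots stand for nested commutators of three or more $Y$'s.

For $p\ge2$, let $\theta_k=k/(p-1)$, $0\le k\le p-1$, let $\ell_k$ be the Lagrange
polynomials of these nodes, and define
\be\label{wk}
w_k=\int_0^1\ell_k(s)v(s)\,ds\in\R^J .
\ee
In $\cA$, the function $Y(s,b)$ is a polynomial of degree at most $p-1$ in $s$.
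Therefore
\be\label{interp}
Y(s,b)=\sum_k\ell_k(s)Y(\theta_k,b).
\ee
So the first terms in (\ref{logs}) agree whenever every $c_j$ is one of the
$\theta_k$ and the weights placed at $\theta_k$ add up to $w_k$.

\subsection{Second-order scheme}

For $p=2$, all commutators in (\ref{logs}) lie in $\cJ$ by Lemma \ref{lem:depth}.
Hence (\ref{OC}) holds for
\be\label{UA2}
\phi^{n+1}=\cN\Big(\tau\int_0^1s\,v(s)\,ds\Big)\,\cT(\tau)\,
\cN\Big(\tau\int_0^1(1-s)v(s)\,ds\Big)\phi^n .
\ee
For (\ref{urot}) the weights follow from
\be\label{filon}
\int_0^1(1-s)e^{i\zeta s}ds=\frac{1+i\zeta-e^{i\zeta}}{\zeta^2},\qquad
\int_0^1s\,e^{i\zeta s}ds=\frac{(1-i\zeta)e^{i\zeta}-1}{\zeta^2}.
\ee
Adjacent potential steps merge. Thus (\ref{UA2}) needs one kinetic and one
potential step per time step, as does the method of \cite{BMTZ}.

\subsection{Fourth-order scheme}

For $p=4$ the nodes are $0,\frac13,\frac23,1$, and only the commutators displayed
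in (\ref{logs}) matter. We adjust them by moving back and forth between
neighboring nodes. Let
\[
\mu_1(s,s')=s'-s,\qquad \mu_2(s,s')=s'^2-s^2,\qquad \mu_3(s,s')=(s'-s)^2,
\]
and define the $J\times J$ matrices
\[
R_i=\frac12\iint_{0<s<s'<1}\mu_i(s,s')\,v(s)v(s')^Tds\,ds'
-\frac12\sum_{k<l}\mu_i(\theta_k,\theta_l)\,w_kw_l^T .
\]
With $R^{\pm}=(R\pm R^T)/2$, put
\be\label{B12}
B_1=\tfrac{15}4R_1^+-\tfrac94R_2^++\tfrac92R_3^-,\qquad
B_2=-\tfrac34R_1^++\tfrac94R_2^++\tfrac92R_3^- .
\ee
Fix any $\lambda>0$, and let $e_1,\dots,e_J$ be the unit vectors of $\R^J$. The
\emph{block} $\mathcal B(c,c';w,w';B)$ is the list of $2J+2$ stages
\[
(c,g_1),\ (c',g_1'),\ (c,g_2),\ (c',g_2'),\ \dots,\ (c,g_{J+1}),\ (c',g_{J+1}'),
\]
where
\be\label{block}
\begin{aligned}
&g_1=w+\lambda e_1,\qquad g_j=\lambda(e_j-e_{j-1})\ \ (2\le j\le J),\qquad
g_{J+1}=-\lambda e_J,\\
&g_j'=\lambda^{-1}B^Te_j\ \ (1\le j\le J),\qquad
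g_{J+1}'=w'-(g_1'+\dots+g_J').
\end{aligned}
\ee

\begin{lemma}\label{lem:four}
The block $\mathcal B(0,\frac13;w_0,w_1;B_1)$ followed by the block
$\mathcal B(\frac23,1;w_2,w_3;B_2)$ satisfies {\rm(\ref{OC})} with $p=4$. The
scheme has $4J+3$ kinetic steps, each of size $\pm\tau/3$.
\end{lemma}

\begin{proof}
For $b,b'\in\R^J$ let
\[
P_1=[X[b],[X_0,X[b']]],\qquad P_2=[X_0,P_1],\qquad
P_3=[[X_0,X[b]],[X_0,X[b']]].
\]
Since $[X[b],X[b']]\equiv0$, the Jacobi identity shows that $P_1$ and $P_2$ are
symmetric in $(b,b')$ modulo $\cJ$. Clearly $P_3$ is antisymmetric, and
$[X[b],[X_0,[X_0,X[b']]]]=P_2-P_3$. With $\delta=s'-s$ we obtain
\be\label{YY}
\begin{aligned}
[Y(s,b),Y(s',b')]&=e^{s\,{\rm ad}_{X_0}}[X[b],Y(\delta,b')]
\equiv\delta P_1+s\delta P_2+\tfrac12\delta^2(P_2-P_3)\\
&=\mu_1P_1+\tfrac12\mu_2P_2-\tfrac12\mu_3P_3 .
\end{aligned}
\ee
In particular, stages at the same node commute modulo $\cJ$.

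In a block, $\sum_jg_j=w$ and $\sum_jg_j'=w'$, so the first terms in (\ref{logs})
agree. Moreover $g_i$ precedes $g_j'$ exactly when $i\le j$, and
$\sum_{i>j}g_i=-\lambda e_j$ for $j\le J$. The pairs within a block therefore
contribute
\begin{align*}
&\tfrac12[Y(c,w),Y(c',w')]-\sum_{i>j}[Y(c,g_i),Y(c',g_j')]\\
&\qquad=\tfrac12[Y(c,w),Y(c',w')]+\sum_{a,a'}B_{aa'}[Y(c,e_a),Y(c',e_{a'})]
\end{align*}
to the second term in (\ref{logs}). Pairs from different blocks contribute only
through the totals $w_k$. The triple $(\mu_1,\mu_2,\mu_3)$ equals
$(\frac13,\frac19,\frac19)$ at $(0,\frac13)$ and $(\frac13,\frac59,\frac19)$ at
$(\frac23,1)$. By (\ref{YY}), the second terms in (\ref{logs}) agree modulo $\cJ$
if
\[
\tfrac13(B_1+B_2)^+=R_1^+,\qquad \tfrac19(B_1+5B_2)^+=R_2^+,\qquad
\tfrac19(B_1+B_2)^-=R_3^- .
\]
The matrices (\ref{B12}) solve these equations. All further terms lie in $\cJ$ by
Lemma \ref{lem:depth}.
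\end{proof}

\subsection{Schemes of arbitrary order}

We use three classical facts on formal power series in noncommuting letters
\cite{Chen,Reutenauer}. Exponentials of Lie series form a group. The solution of
$E'=E\sum_\alpha\nu_\alpha(s)y_\alpha$, $E(0)=1$, with integrable $\nu_\alpha$
belongs to this group (Chen's theorem). Finally, a homogeneous Lie polynomial
$E=\sum E(\alpha_1\cdots\alpha_j)\,y_{\alpha_1}\cdots y_{\alpha_j}$ of degree $j$
satisfies the Dynkin-Specht-Wever identity
\be\label{DSW}
E=\frac1j\sum E(\alpha_1\cdots\alpha_j)\,
[y_{\alpha_1},[y_{\alpha_2},\dots,[y_{\alpha_{j-1}},y_{\alpha_j}]\dots]] .
\ee

\begin{lemma}\label{lem:all}
For every $p=2q$, condition {\rm(\ref{OC})} has a solution with
$m\le2(2p)^qJ^{q-1}$ stages. The nodes belong to $\{\theta_0,\dots,\theta_{p-1}\}$
and do not depend on $v$. The weights are fixed polynomials in the iterated
integrals, of depth at most $q$, of the functions $\ell_kv_a$.
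\end{lemma}

\begin{proof}
Introduce $pJ$ free letters $y_\alpha$, $\alpha=(k,a)$, and write
$y_k[b]=\sum_ab_ay_{(k,a)}$. The substitution $y_{(k,a)}\mapsto Y(\theta_k,e_a)$
is a homomorphism from the formal series to $\cA$. It sends $e^{y_k[b]}$ to the
factor of the stage $(\theta_k,b)$. Let
$\widetilde Z'=\widetilde Z\sum_k\ell_k(s)y_k[v(s)]$ with $\widetilde Z(0)=1$. By
(\ref{interp}), the substitution sends $\widetilde Z(1)$ to $Z(1)$.

We construct products $\Gamma_j$ of factors $e^{y_k[b]}$ such that
$\Gamma_j^{-1}\widetilde Z(1)=1+O_{j+1}$, where $O_{j+1}$ denotes terms of degree
at least $j+1$. Start with
$\Gamma_1=e^{y_0[w_0]}\cdots e^{y_{p-1}[w_{p-1}]}$. Given $\Gamma_{j-1}$, write
\[
\Gamma_{j-1}^{-1}\widetilde Z(1)=1+E+O_{j+1},
\]
with $E$ homogeneous of degree $j$. The left side is the exponential of a Lie
series, so $E$ is a Lie polynomial. Summing over the component $a$ of the last
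letter in (\ref{DSW}) expresses $E$ as a sum of $p^jJ^{j-1}$ terms
\be\label{term}
[y_{\alpha_1},\dots,[y_{\alpha_{j-1}},y_k[b]]\dots],\qquad
b_a=\tfrac1jE\big(\alpha_1\cdots\alpha_{j-1}(k,a)\big).
\ee
Let $(G,H)=GHG^{-1}H^{-1}$. If $H=1+H_i+O_{i+1}$ with $H_i$ homogeneous of degree
$i$, then $(e^{y_\alpha},H)=1+[y_\alpha,H_i]+O_{i+2}$. Hence
\[
\big(e^{y_{\alpha_1}},\dots,(e^{y_{\alpha_{j-1}}},e^{y_k[b]})\dots\big)
\]
equals $1$ plus the term (\ref{term}) plus $O_{j+1}$, and it consists of
$3\cdot2^{j-1}-2$ factors. Multiplying $\Gamma_{j-1}$ on the right by all these
products, in a fixed order, gives $\Gamma_j$.

Now $\Gamma_q^{-1}\widetilde Z(1)$ is the exponential of a Lie series that starts
in degree $q+1$. As $2(q+1)-1>p$, its image in $\cA$ is $\equiv1$ by Lemma
\ref{lem:depth}. This is (\ref{OC}). The number of factors is at most
$\sum_{j=1}^q\frac32(2p)^jJ^{j-1}\le2(2p)^qJ^{q-1}$. The claims on nodes and
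weights follow from the recursion.
\end{proof}

With $c_0=0$ and $c_{m+1}=1$, all of the above schemes satisfy
\be\label{length}
\sum_{j=0}^m|c_{j+1}-c_j|+\sum_{j=1}^m|b_j|_1\le\Lambda_*,
\ee
where $\Lambda_*$ depends only on $p$, $J$, $\Lambda$ (and $\lambda$). Indeed,
iterated integrals over $[0,1]$ are bounded in terms of $\sup|v|_1$.

\begin{remark}
For (\ref{urot}) we have $u(t_n+t)=Q_nu(t)$ with an orthogonal matrix $Q_n$. The
substitution $X[b]\mapsto X[Q_nb]$ preserves $\cJ$. Hence, if $b_j$ are weights
for the first step, then $Q_nb_j$ satisfy (\ref{OC}) at step $n$. The weights are
elementary functions of $\Og\tau$ and need to be computed only once.
\end{remark}

\subsection{Spatial discretization}

Let $\mathcal D=[-L,L)^d$ and $h=2L/N$ with $N$ even and $h\le1\le L$. On the grid
$\mathcal G=h\mathbb Z^d\cap\mathcal D$ we use the norm
$\|f\|_h^2=h^d\sum_{\bx\in\mathcal G}|f(\bx)|^2$, and $I_h$ denotes restriction to
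$\mathcal G$. Let $\nabla_h^2$ be the Fourier pseudospectral Laplacian on
$\mathcal D$. Like the solvers in \cite{JGB,VGF}, we do not periodize the
long-range kernel. We use
\be\label{Kh}
\begin{aligned}
(K_a^h\rho)(\bx)&=\sum_{\bx'\in\mathcal G}\kappa_a\Big(\frac{\bx-\bx'}h\Big)\rho(\bx'),\\
\kappa_a({\bf k})&=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\widehat K_a(\zeta/h)
\cos({\bf k}\cdot\zeta)\,d\zeta .
\end{aligned}
\ee
This is a section of the convolution on $h\mathbb Z^d$ with symbol $\widehat K_a$
on $[-\pi/h,\pi/h]^d$. It is therefore real and symmetric, with norm at most
$\sup|\widehat K_a|$. The tables $\kappa_a$ do not depend on $\Og$ or $\tau$ and
are regarded as precomputed. The sum in (\ref{Kh}) is evaluated by a zero-padded
FFT.

The fully discrete solution $\phi_h^n$ is defined by $\phi_h^0=I_h\phi_0$ and
(\ref{scheme}), with $\nabla_h^2$ and $K_a^h$ in (\ref{flows}). Each substep is an
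exact Hamiltonian flow that preserves $\|\cdot\|_h$. Thus the method is explicit
and symplectic, and $\|\phi_h^n\|_h=\|\phi_h^0\|_h$ for every $\tau$.

\section{Error estimates}
\setcounter{equation}{0}

Throughout this section, $r\ge2p+4$ is an integer, and we make the following
assumption on the exact solution.
\begin{itemize}
\item[(A)] $\phi\in C([0,T];\Sigma^{r-2})$ satisfies (\ref{control}) in integral
form, and $\|\phi(t)\|_r\le M$ for $0\le t\le T$.
\end{itemize}
Constants may depend on $p$, $r$, $J$, $W_a$, $K_a$, $\Lambda$, $\Lambda_*$, $T$
and $M$. They do not depend otherwise on $u$.

\subsection{Temporal errors}

\begin{theorem}\label{thm:time}
Assume {\rm(H)} and {\rm(A)}, and let the stages satisfy {\rm(\ref{OC})} and
{\rm(\ref{length})} at every step. There are $\tau_0,C>0$ such that, for
$\tau\le\tau_0$ and $t_n\le T$,
\be\label{timeerr}
\|\phi^n-\phi(t_n)\|_2\le C\tau^p .
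\ee
Moreover, $\phi^n$ and all intermediate states are bounded by $C$ in $\Sigma^r$.
\end{theorem}

The proof combines stability in a low norm with bounds in a high norm, as in
\cite{Lubich}. The point is that neither step differentiates the control. A
composition $\Psi$ of maps $\cT(t)$ and $\cN(b)$ is the flow of
\be\label{driftless}
f'(\sigma)=\sum_{a=0}^J\nu_a(\sigma)F_a(f(\sigma))
\ee
for a piecewise constant $\nu$. We call $\varrho=\int|\nu|_1\,d\sigma$ its
\emph{length}. One step of (\ref{scheme}) has length at most $\Lambda_*\tau$. The
exact equation also has the form (\ref{driftless}), with $\nu=(1,u)$.

\begin{lemma}\label{lem:stab}
For each $R>0$ there are $\varrho_0,C>0$ with the following property. If $\Psi$ is
a composition of length $\varrho\le\varrho_0$ and $\|f\|_2,\|g\|_2\le R$, then
\[
\|\Psi f-\Psi g\|_2\le e^{C\varrho}\|f-g\|_2,\qquad
\|\Psi f\|_k\le e^{C\varrho}\|f\|_k\quad(2\le k\le r).
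\]
The second bound also holds for all intermediate states.
\end{lemma}

\begin{proof}
Let $|b|_1=1$. We have
\begin{align*}
\bx^\alpha\p^{\alpha'}\cT(t)&=\cT(t)(\bx-it\nabla)^\alpha\p^{\alpha'},\\
\bx^\alpha\p^{\alpha'}e^{-itW_b}&=e^{-itW_b}\bx^\alpha(\nabla-it\nabla W_b)^{\alpha'} .
\end{align*}
By (H), $\nabla W_b$ grows at most linearly and its derivatives are bounded.
Expanding the right sides shows that both groups have norm at most $1+C|t|$ on
$\Sigma^k$ for $|t|\le1$, and hence at most $e^{C|t|}$ for all $t$.

The map $\cN(tb)$ is the product of $e^{-itW_b}$ and the flow of
$f'=-i(K_b*|f|^2)f$. By (\ref{tame}), the latter is an ordinary differential
equation in $\Sigma^k$. While the $\Sigma^2$ norms stay below $2R$, it increases
$\Sigma^k$ norms and $\Sigma^2$ distances at an exponential rate of at most
$CR^2$. Every intermediate state is reached by these three kinds of flows in total
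time at most $2\varrho$. For small $\varrho_0$, continuity shows that the
$\Sigma^2$ norms do stay below $2R$. Multiplying the bounds proves the lemma.
\end{proof}

Next we justify the Chen-Fliess expansion for our unbounded fields. For maps $G$,
let $D_aG=G'F_a$. For a word $w=X_{a_1}\cdots X_{a_k}$, let
$G_w=D_{a_1}\cdots D_{a_k}{\rm id}$. By induction, $G_w$ is a continuous
polynomial map $\Sigma^{2+2k}\to\Sigma^2$. For $E=\sum_wE_ww\in\cA$, put
$G_E=\sum_wE_wG_w$.

\begin{lemma}\label{lem:CF}
{\rm(i)} If $E\in\cJ$, then $G_E=0$ on $\Sigma^r$.

{\rm(ii)} Let $\nu$ be bounded and measurable on $[0,\sigma_*]$, with length
$\varrho$. Let $f$ solve {\rm(\ref{driftless})} in $\Sigma^{r-2}$ with
$\|f(\sigma)\|_r\le M'$. Define $E(\sigma)\in\cA$ by $E'=E\sum_a\nu_aX_a$,
$E(0)=1$. Then
\[
\|f(\sigma_*)-G_{E(\sigma_*)}(f(0))\|_2\le C(M')\,\varrho^{p+1}.
\]
\end{lemma}

\begin{proof}
(i) On the Schwartz space, the commutator of the derivatives along two fields is
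the derivative along their bracket. By Lemma \ref{lem:bracket}, the substitution
$X_a\mapsto D_a$ annihilates the generators of $\cJ$, and so all of $\cJ$. The
identity $G_E=0$ extends to $\Sigma^r$ by density.

(ii) The function $f$ is Lipschitz with values in
$\Sigma^{r-2}\subset\Sigma^{2+2p}$. For words of length at most $p$, the chain
rule gives
\[
G_w(f(\sigma))=G_w(f(0))+\sum_a\int_0^\sigma\nu_a(\sigma')\,G_{X_aw}(f(\sigma'))\,d\sigma'
\quad\hbox{in }\Sigma^2 .
\]
Start from the empty word and apply this identity $p+1$ times. The terms evaluated
at $f(0)$ sum to $G_{E(\sigma_*)}(f(0))$. The remainder is a $(p+1)$-fold ordered
integral of terms $G_w(f(\sigma))$ with words of length $p+1$. These are bounded
in $\Sigma^2$ because $r\ge2p+4$, which gives the estimate.
\end{proof}

\emph{Proof of Theorem \ref{thm:time}.}
Write (\ref{scheme}) as $\phi^{n+1}=\Psi_n\phi^n$. We apply Lemma \ref{lem:CF} to
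the exact flow and to $\Psi_n$, both started at $\phi(t_n)$. The required
$\Sigma^r$ bounds come from (A) and Lemma \ref{lem:stab}. The two series $E$ are
obtained by the scaling $X_a\mapsto\tau X_a$ from
\[
Z(1)e^{X_0}\qquad\hbox{and}\qquad
e^{c_1X_0}e^{X[b_1]}e^{(c_2-c_1)X_0}\cdots e^{X[b_m]}e^{(1-c_m)X_0}.
\]
For the first, note that $E=Z(s)e^{sX_0}$ solves $E'=E(X_0+X[v])$. The second is
the left side of (\ref{OC}) multiplied by $e^{X_0}$. By (\ref{OC}) and the
homogeneity of $\cJ$, the scaled series differ by an element of $\cJ$. Lemma
\ref{lem:CF} then gives
\[
\|\Psi_n\phi(t_n)-\phi(t_{n+1})\|_2\le C\tau^{p+1}.
\]
Let $\epsilon_n=\|\phi^n-\phi(t_n)\|_2$. As long as $\epsilon_n\le1$, Lemma
\ref{lem:stab} with $R=M+1$ yields
$\epsilon_{n+1}\le e^{C\tau}\epsilon_n+C\tau^{p+1}$. For small $\tau_0$, induction
gives $\epsilon_n\le C\tau^p\le1$ for all $t_n\le T$. In particular
$\|\phi^n\|_2\le M+1$, so Lemma \ref{lem:stab} gives
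$\|\phi^{n+1}\|_r\le e^{C\tau}\|\phi^n\|_r$, and the same bound for the
intermediate states. \endproof

The next lemma shows that (A) does not hide a dependence on $\Og$.

\begin{lemma}\label{lem:exist}
Let $\phi_0\in\Sigma^r$. There is $T_0>0$ such that {\rm(A)} holds with $T=T_0$
and $M=2\|\phi_0\|_r$ for every control with $|u|_1\le\Lambda$.
\end{lemma}

\begin{proof}
Run (\ref{UA2}) on $[0,T_0]$. The total length is at most $(1+\Lambda)T_0$, so
Lemma \ref{lem:stab} bounds all states by $2\|\phi_0\|_r$ in $\Sigma^r$ if $T_0$
is small. The piecewise linear interpolants of $\phi^n$ are then uniformly
Lipschitz in $\Sigma^{r-2}$. Since $\Sigma^r$ is compactly embedded in
$\Sigma^{r-2}$, a subsequence converges in $C([0,T_0];\Sigma^{r-2})$ as
$\tau\to0$, and the limit obeys the same $\Sigma^r$ bound. Lemma \ref{lem:CF}(ii)
with $p=1$ gives
\[
\phi^{n+1}-\phi^n=\int_{t_n}^{t_{n+1}}\Big(F_0+\sum_au_a(t)F_a\Big)(\phi^n)\,dt+O(\tau^2)
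\quad\hbox{in }\Sigma^2 .
\]
Summing over $n$ and passing to the limit shows that the limit solves
(\ref{control}).
\end{proof}

\begin{remark}\label{rem:general}
For $p=2$, the finite expansion (\ref{control}) is not needed. Let $V$ be any
smooth real potential with bounded derivatives of every order $\ge2$. Let $H(s)$
be the potential field at time $t_n+\tau s$, and put $H_1=\int_0^1(1-s)H\,ds$ and
$H_2=\int_0^1sH\,ds$. Use the flows of $\tau H_1$ and $\tau H_2$ in (\ref{UA2}).
Since $H(s')'H(s)$ is symmetric in $(s,s')$, the iteration in Lemma \ref{lem:CF}
gives, for both the exact flow and the scheme,
\[
{\rm id}+\tau(F_0+\overline H)+\tau^2\big(\tfrac12F_0'F_0+F_0'H_1+H_2'F_0
+\tfrac12\overline H'\,\overline H\big)+O(\tau^3),\qquad \overline H=H_1+H_2 .
\]
The rest of the proof uses only bounds that are uniform under rotations. Thus
(\ref{timeerr}) holds with $p=2$ for all such traps, including optical lattices.
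\end{remark}

\subsection{Fully discrete errors}

\begin{theorem}\label{thm:full}
Under the hypotheses of Theorem {\rm\ref{thm:time}}, there are $\epsilon_*,C>0$
such that, if $\tau\le\tau_0$ and $h^{-d/2}(h^{r-2}+L^{-r})\le\epsilon_*$, then
\[
\|\phi_h^n-I_h\phi(t_n)\|_h\le C\big(\tau^p+h^{r-2}+L^{-r}\big),\qquad t_n\le T .
\]
\end{theorem}

The condition on $h$ and $L$ involves neither $\tau$ nor $\Og$. To achieve this we
follow the error-splitting idea of \cite{LiSun} and compare $\phi_h^n$ with
$\phi^n$.

\begin{lemma}\label{lem:alias}
For $g\in H^2$ we have $\|I_hg\|_h\le C(\|g\|+h^2\|g\|_{H^2})$. If $g\in H^r$ is
supported in the interior of $\mathcal D$, then
\[
\|K_a^hI_hg-I_h(K_a*g)\|_h\le Ch^r\|g\|_{H^r},\qquad
\|\nabla_h^2I_hg-I_h\nabla^2g\|_h\le Ch^{r-2}\|g\|_{H^r}.
\]
The constants are independent of $h$ and $L$.
\end{lemma}

\begin{proof}
By Poisson summation, the samples of $g$ on $h\mathbb Z^d$ have the transform
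$\sum_{\bf l}\widehat g(\xi_{\bf l})$, where $\xi_{\bf l}=\xi+2\pi{\bf l}/h$ and
$\xi\in[-\pi/h,\pi/h)^d$. For ${\bf l}\ne0$ we have
$|\xi_{\bf l}|\ge\pi|{\bf l}|/h$ and $|\xi_{\bf l}|\ge|\xi|$. Since
$\sum_{{\bf l}\ne0}|{\bf l}|^{-4}<\infty$ for $d\le3$, the Cauchy-Schwarz
inequality gives, for $k\ge2$,
\[
\Big(\sum_{{\bf l}\ne0}|\widehat g(\xi_{\bf l})|\Big)^2
\le Ch^{2k}\sum_{{\bf l}\ne0}|\xi_{\bf l}|^{2k}|\widehat g(\xi_{\bf l})|^2 .
\]
Parseval's identity with $k=2$ yields the first estimate. The difference in the
second estimate is the restriction of a lattice function with transform
$\sum_{{\bf l}\ne0}(\widehat K_a(\xi)-\widehat K_a(\xi_{\bf l}))\widehat g(\xi_{\bf l})$,
and we take $k=r$. For the third, use Fourier series on $\mathcal D$ in the same
way, with $k=r-2$ and $\nabla^2g$ in place of $g$.
\end{proof}

\emph{Proof of Theorem \ref{thm:full}.}
Put $\epsilon=h^{r-2}+L^{-r}$. Let $\chi(\bx)=\chi_0(\bx/L)$, where
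$\chi_0\in C_c^\infty((-1,1)^d)$ takes values in $[0,1]$ and equals one on
$[-\frac12,\frac12]^d$. Write $\Pi f=I_h(\chi f)$.

Suppose $\|f\|_r\le C$. The functions
\[
(1-\chi)f,\qquad 2\nabla\chi\cdot\nabla f+(\nabla^2\chi)f,\qquad (1-\chi^2)|f|^2
\]
vanish for $|\bx|<L/2$. Hence they are $O(L^{-r})$ in $L^2$ and $O(L^{2-r})$ in
$H^2$, and the same holds for the convolution of the last one with $K_a$. By
Young's inequality, $h^2L^{2-r}\le h^r+L^{-r}$. Lemma \ref{lem:alias} therefore
gives
\be\label{consist}
\|I_hf-\Pi f\|_h+\|\nabla_h^2\Pi f-\Pi\nabla^2f\|_h
+\big\|K_a^h|\Pi f|^2-I_h(K_a*|f|^2)\big\|_h\le C\epsilon .
\ee

Concatenate all substeps up to time $t_n$ and parametrize them by their length
$\sigma\le\Lambda_*T$. Let $f(\sigma)$ and $f_h(\sigma)$ be the semi-discrete and
fully discrete trajectories, and put $e=f_h-\Pi f$. By Theorem \ref{thm:time},
(\ref{consist}) applies to every $f(\sigma)$, and $\|e(0)\|_h\le C\epsilon$.
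During a kinetic step,
\[
e'=\pm\tfrac i2\nabla_h^2e\pm\tfrac i2\big(\nabla_h^2\Pi f-\Pi\nabla^2f\big).
\]
During a potential step in a direction $b$ with $|b|_1=1$,
\[
e'=-i\big(W_b+K_b^h|f_h|^2\big)e-i\big(K_b^h|f_h|^2-I_h(K_b*|f|^2)\big)\Pi f .
\]
In both equations the first term is skew-adjoint. Also $|\Pi f|\le C$ and
$\big\||f_h|^2-|\Pi f|^2\big\|_h\le(C+\|e\|_{\ell^\infty})\|e\|_h$. Using
(\ref{consist}) and the uniform bound on $K_b^h$, we find
\[
\frac d{d\sigma}\|e\|_h\le C\big(1+\|e\|_{\ell^\infty}\big)\|e\|_h+C\epsilon .
\]
As long as $\|e\|_{\ell^\infty}\le1$, Gronwall's inequality gives
$\|e\|_h\le C\epsilon$, and then
$\|e\|_{\ell^\infty}\le h^{-d/2}\|e\|_h\le C\epsilon_*$. If
$C\epsilon_*\le\frac12$, these bounds persist along the whole trajectory by
continuity. Together with (\ref{consist}), this shows that
$\|\phi_h^n-I_h\phi^n\|_h\le C\epsilon$. Finally,
$\|I_h(\phi^n-\phi(t_n))\|_h\le C\tau^p$ by Lemma \ref{lem:alias} and
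(\ref{timeerr}). \endproof

Applying Theorem \ref{thm:full} to (\ref{UA2}) and to the schemes of Lemmas
\ref{lem:four} and \ref{lem:all} proves (\ref{main}).

\subsection{Comparison with earlier methods}\label{sec:compare}

We return to (\ref{trap})--(\ref{kernel}) and (\ref{urot}), and consider time
discretizations on the whole space. Let $\phi_0\in\Sigma^8$, let $T\le T_0$, and
denote the exact solution by $\phi^\Og$. The scheme of \cite{BMTZ} satisfies
(\ref{OC}) with $p=1$, so its error is $O(\tau)$ uniformly in $\Og$. This rate is
sharp for all $\beta$ and $\eta$.

\begin{proposition}\label{prop:BMTZ}
Suppose that $\gamma_x\ne\gamma_y$, $\sin\gamma T\ne0$ and
${\bf q}_0=\int(x,y)^T|\phi_0|^2d\bx\ne0$. Let $\widetilde\phi^n$ be the solution
of the scheme of {\rm\cite{BMTZ}} with $\tau=T/n$ and $\Og=\pi/\tau$. There is
$c>0$ such that $\|\widetilde\phi^n-\phi^\Og(T)\|\ge c\tau$ for all large $n$.
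\end{proposition}

\begin{proof}
For $\|f\|=1$, put ${\bf q}(f)=\int(x,y)^T|f|^2d\bx$ and
${\bf k}(f)=\int{\rm Im}\big(\bar f\,(\p_x,\p_y)^Tf\big)d\bx$. The step $\cT(t)$
maps $({\bf q},{\bf k})$ to $({\bf q}+t{\bf k},{\bf k})$. Since $\widehat K_b$ is
even, $\int\rho\,\nabla(K_b*\rho)\,d\bx=0$. Hence $\cN(b)$ leaves ${\bf q}$
unchanged and subtracts from ${\bf k}$ the product of the $(x,y)$-Hessian of $W_b$
with ${\bf q}$.

As $2\Og\tau=2\pi$, the weight $\int_0^1v\,ds$ has first three components
$(1,0,0)$. By (\ref{Wa}), the scheme of \cite{BMTZ} acts on $({\bf q},{\bf k})$ as
the St\"ormer-Verlet method for $\ddot{\bf q}=-\gamma^2{\bf q}$. Thus
\[
{\bf q}(\widetilde\phi^n)={\bf q}_0\cos\gamma T+\gamma^{-1}{\bf k}(\phi_0)\sin\gamma T+O(\tau^2).
\]
By (\ref{filon}), the two weights of (\ref{UA2}) have first three components
$(\frac12,0,\pm\frac1{2\pi})$, with the plus sign in the step applied first. The
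corresponding Hessians are $\frac12\gamma^2I\pm\frac\omega{4\pi}S$, where
$S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The terms in $S$
cancel between consecutive time steps, and the last one does not affect
${\bf q}$. So (\ref{UA2}) gives the positions of a St\"ormer-Verlet method with
initial momentum ${\bf k}(\phi_0)-\frac{\omega\tau}{4\pi}S{\bf q}_0$. By Theorem
\ref{thm:time}, the final position is within $O(\tau^2)$ of
${\bf q}(\phi^\Og(T))$. Consequently
\[
\big|{\bf q}(\widetilde\phi^n)-{\bf q}(\phi^\Og(T))\big|
=\frac{|\omega\sin\gamma T|\,|{\bf q}_0|}{4\pi\gamma}\,\tau+O(\tau^2).
\]
The claim follows from
$|{\bf q}(f)-{\bf q}(g)|\le C(\|f\|_1+\|g\|_1)\|f-g\|$ and the uniform
$\Sigma^1$ bounds on both solutions.
\end{proof}

We say that a method is \emph{based on point values} if, for a given step size,
its approximation of $\phi^\Og(T)$ is a continuous $L^2$-valued function of
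$u(s_1),\dots,u(s_k)$, where neither the function nor the times $s_i$ depend on
$\Og$. Let $G=F_2(\phi_0)+F_4(\phi_0)$, with $F_4=0$ in 2D. Then $G\ne0$ means
that the total potential at $t=0$ differs from its mean over the rotation angle of
the trap and the dipole axis, on a set of positive measure where $\phi_0\ne0$.

\begin{proposition}\label{prop:sample}
Suppose that $G\ne0$ and that $T>0$ is small enough. For every method based on
point values and every step size, the supremum over $\Og\in\R$ of the $L^2$ error
at time $T$ is at least $T\|G\|/4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:CF}(ii) with $p=1$, uniformly in $\Og$,
\[
\phi^\Og(T)=\phi_0+TF_0(\phi_0)+\sum_aF_a(\phi_0)\int_0^Tu_a\,dt+O(T^2).
\]
For $a\ge2$ the integrals tend to zero as $\Og\to\infty$, whereas
$u=(1,1,0,1,0)^T$ for $\Og=0$. For small $T$, the solutions for large $\Og$ and
for $\Og=0$ are therefore at distance at least $T\|G\|/2$ at time $T$. By
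Dirichlet's simultaneous approximation theorem, there are $\Og_j\to\infty$ with
$e^{i\Og_js_l}\to1$ for $1\le l\le k$. The numerical results for $\Og_j$ then
converge to the result for $\Og=0$, and the triangle inequality finishes the
proof.
\end{proof}

Integrators that evaluate the Lagrangian coefficients at fixed quadrature nodes,
such as those of \cite{Besse,Bader}, are of this type. So are splittings of
(\ref{GPE}) with an exact Laplace-rotation step, as in \cite{Liu,Wei}, because in
Lagrangian coordinates they take the form (\ref{scheme}) with $b_j$ a fixed
multiple of $v(c_j)$. If $\gamma_x=\gamma_y$ and the dipole axis is tilted, the
same conclusion applies to splittings that solve the whole quadratic part exactly
\cite{Bernier}, since only the sampled kernel then depends on $\Og$.

\section{Conclusions}

We constructed explicit, symplectic and mass-conserving time-splitting methods of
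every even order for rotating dipolar BECs, and proved a fully discrete
whole-space error bound that is uniform in the angular velocity. A time step costs
$O(mN^d\ln N)$ operations, with $m$ independent of $\Og$ and $\tau$. A temporal
error $\epsilon$ is thus reached with $O(\epsilon^{-1/p})$ steps for all $\Og$.
The second-order scheme has as many substeps as the method of \cite{BMTZ} and
raises its uniform order from one to two. The fourth-order scheme uses 15 kinetic
steps in 2D and 23 in 3D.

The results have some limits. Orders above two require the trap to have finitely
many angular harmonics, as the harmonic trap does. The two-dimensional surface
density model is not covered, because its multiplier is unbounded and
(\ref{tame}) fails. We have not optimized the regularity assumption or the stage
count in Lemma \ref{lem:all}, which is large for $p\ge6$. When $|\Og|\tau\ll1$,
classical high-order splittings reach the same order with fewer stages. No
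numerical experiments are reported, so the size of the error constants remains to
be assessed.

\end{document}
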